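# Detropicalizations of polyptych lattices: torus charts, Cox rings and a characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escobar, Harada and Manon compactify a detropicalization $A$ of a polyptych lattice, and prove that the Cox ring is finitely generated if $A$ is a UFD and the characteristic is zero. We remove both hypotheses, give explicit generators, and degenerate the Cox ring to a normal toric ring. We also prove a converse: detropicalizations are exactly the affine varieties of cluster type in which affine lines are not dense. Finally, we exhibit a strict dual pair with no detropicalization.

## 1. Introduction

Throughout, $K$ is an algebraically closed field of arbitrary characteristic, and $r\ge1$.

### The setting of [EHM]

A *finite polyptych lattice* $M$ of rank $r$ is a set with finitely many bijections $\pi_\alpha:M\to M_\alpha\cong\mathbb Z^r$, called charts. Their transition maps, called mutations, are piecewise linear. Write $+_\alpha$ for addition in chart $\alpha$. The *mutation fan* $\Sigma(M)$ is the coarsest fan in $M_{\mathbb R}$ on whose cones all mutations are linear.

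A *point* of $M$ is a positively homogeneous function $p:M\to\mathbb Z$ with
$$p(m)+p(m')=\min_\alpha p(m+_\alpha m').$$
We use the following fact [EHM, Lemmas 3.5, 3.7, 3.8].

**(P)** A point is linear on each cone of $\Sigma(M)$, is determined by its restriction to any maximal cone, and is concave (superadditive) in each chart.

A *strict dual pair* consists of two such lattices $M,N$ and a pairing $\langle\, ,\rangle:M\times N\to\mathbb Z$, extended to real elements linearly on cones, satisfying two axioms.

**(D1)** The map $m\mapsto\langle m,\cdot\rangle$ is a bijection from $M$ to the points of $N$, and symmetrically.

**(D2)** The sets $C_\gamma=\{m\in M_{\mathbb R}:\langle m,\cdot\rangle\text{ is linear in the chart }N_\gamma\}$ are the maximal cones of $\Sigma(M)$, each occurring once. The symmetrically defined sets $C'_\alpha$ are the maximal cones of $\Sigma(N)$, each occurring once.

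By [EHM, Proposition 4.12]:

**(R)** The pairing identifies $M_\alpha\otimes\mathbb R$ linearly with the linear functions on $C'_\alpha$, and $N_\gamma\otimes\mathbb R$ with those on $C_\gamma$.

A *detropicalization* of $M$ is an $r$-dimensional $K$-domain $A$ with valuations $(v_n)_{n\in N_{\mathbb R}}$, trivial on $K$. For $g\neq0$, the function $n\mapsto v_n(g)$ must be a minimum of finitely many functions $\langle m,\cdot\rangle$ with $m\in M$, and each $\langle m,\cdot\rangle$ must arise from some $g$. This is [EHM, Definition 6.3], read through [EHM, Proposition 4.10]. As in [O], we take $A$ to be finitely generated, so that $U=\operatorname{Spec}A$ is a variety.

By [EHM, Proposition 6.17], $A$ has a basis $(\theta_m)_{m\in M}$ with
$$v_n\Big(\sum c_m\theta_m\Big)=\min_{c_m\ne0}\langle m,n\rangle. \tag{1}$$
Let $P=\{m\in M_{\mathbb R}:\langle m,n_i\rangle\ge a_i,\ 1\le i\le\ell\}$ be compact, with $0\ne n_i\in N$ and $a_i\in\mathbb Z_{<0}$. Put
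$$A^P=\bigoplus_{k\ge0}\operatorname{span}\{\theta_m:m\in kP\}\,t^k,\qquad X_A(P)=\operatorname{Proj}A^P.$$

### Previous results

Theorems A–C of [EHM] say that $X=X_A(P)$ is an arithmetically Cohen–Macaulay compactification of $U$ by a divisor $B$. They also say:

- If $A$ is normal, then $X$ is normal.
- If $A$ is a UFD and $\operatorname{char}K=0$, then $\operatorname{Cl}(X)$ and $\operatorname{Cox}(X)$ are finitely generated.
- If $P$ is integral, then $X$ degenerates to the toric variety of each $\pi_\alpha(P)$.

The UFD theorem is still the general Cox ring result quoted in the 2026 sequel [EHM2]. Cox rings of particular examples are computed in [CEHM] and [FH].

Oda [O, §4] obtains rational singularities and the log Calabi–Yau property for normal integral polytopes in characteristic zero. For the rank-two lattices with a single shear, Oda proves that $(X,B)$ is of cluster type, computes the Cox ring, and proves a converse for $\mathbb G_m$-surfaces. In a neighbouring setting, [Th, Theorem C.15] gives finitely generated Cox rings for certain projective models of Laurent phenomenon algebras, under a Newton polytope hypothesis.

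### Results

A *torus* in a function field $F$ is the spectrum $T$ of a Laurent ring $K[z_1^{\pm1},\dots,z_r^{\pm1}]\subset F$ with fraction field $F$. Put $\Omega_T=d\log z_1\wedge\dots\wedge d\log z_r$. We identify prime divisors with their valuations.

Following [EFM, Mo], a normal pair $(X,B)$ with $B\ge0$ is of *cluster type* if there is a torus $T$ in $K(X)$ such that every prime divisor on $T$ is a prime divisor on $X$ and $\operatorname{div}_X\Omega_T=-B$. We say that an affine variety $U$ is of cluster type if it is normal and $(U,0)$ is of cluster type.

Let $Z(U)$ be the closure of the union of the images of all nonconstant morphisms $\mathbb A^1\to U$.

**Theorem 1.** *Let $A$ be any detropicalization, $X=X_A(P)$ and $B=X\setminus U$.*

1. *Each cone $C_\gamma$ gives an open torus $T_\gamma\subset U$, and*
$$A=\bigcap_\gamma K[T_\gamma],\qquad Z(U)=\bigcup_\gamma(U\setminus T_\gamma).$$
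*The set $Z(U)$ is a divisor, possibly empty. The rings $A$ and $A^P$ are normal, and $U$ has canonical singularities. The pair $(X,B)$ is log canonical and of cluster type, and $X$ is rational and of Fano type.*

2. *The group $\operatorname{Cl}(X)$ is finitely generated. For every Weil divisor $D$, the space $H^0(X,D)$ has a basis of sections whose zero divisors are supported on $B\cup\overline{Z(U)}$. The ring $\operatorname{Cox}(X)$ is generated by the canonical sections of the finitely many components of $B\cup\overline{Z(U)}$.*

3. *For every subgroup $G\subset\operatorname{Cl}(X)$, the ring $\bigoplus_{[D]\in G}H^0(X,D)$ is a finitely generated normal Cohen–Macaulay domain, with a flat graded degeneration to a normal affine semigroup ring. For each chart $\alpha$, a single weight induces all these degenerations and also degenerates $A^P$ to the semigroup ring of the cone over $\pi_\alpha(P)$.*

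**Theorem 2.** *An affine variety $U$ of positive dimension is the spectrum of a detropicalization if and only if it is of cluster type and $Z(U)\ne U$.*

*A projective pair $(X,B)$ of positive dimension is some $X_A(P)$ with its boundary if and only if it is of cluster type, $B$ is the support of an effective ample divisor, and affine lines are not dense in $X\setminus B$.*

The remaining hypothesis, that a detropicalization exists, is not automatic.

**Theorem 3.** *There is a strict dual pair of rank four that has no detropicalization over any $K$.*

Normality could also be deduced from the toric degeneration. In characteristic zero, singularity results like Oda's lead through [BCHM] to finite generation, though without generators. To my knowledge the following are new:

- the torus charts and the cluster type property in every rank;
- finite generation in positive characteristic;
- in every characteristic, the general bases, generators and degeneration of the Cox ring;
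- Theorems 2 and 3.

Mutating a torus at a missing divisor is an idea from [GHK, Co, EFM], and is related to the algebras of [LP]. Bases of global monomials indexed by leading exponents come from cluster theory; see [GHKK]. We prove everything we need about these notions.

## 2. Tori in a function field

For a torus $T$ in $F$, let $\Lambda_T=K[T]^*/K^*$. Let $\operatorname{Sk}(T)\cong\operatorname{Hom}(\Lambda_T,\mathbb R)$ be the set of monomial valuations
$$\sum c_\lambda z^\lambda\longmapsto\min_{c_\lambda\ne0}n(\lambda).$$
A prime divisor $E$ on a normal model of $F$ is *toric* for $T$ if $\operatorname{ord}_E\in\operatorname{Sk}(T)$.

**Lemma 4.** *We have $\operatorname{ord}_E\Omega_T\ge-1$, with equality exactly when $E$ is toric.*

*Suppose $\operatorname{ord}_E\Omega_T=0$ and $E$ is not a divisor on $T$. Then there are coordinates $x,y_1,\dots,y_{r-1}$ on $T$, an irreducible $f\in K[y^{\pm1}]$ and $k\ge1$ such that $E$ is the divisor $\{f=0\}$ on the torus $T'$ with coordinates $x'=x/f^k$ and $y$. Moreover, $\Omega_{T'}=\pm\Omega_T$ and $\operatorname{Sk}(T')=\operatorname{Sk}(T)$.*

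*Proof.* Let $\varpi$ be a uniformizer at $E$. Every form $d\log u$ is an integer multiple of $d\log\varpi$ plus a regular form. So a wedge of such forms and regular forms has at most a simple pole along $E$.

Suppose first that $\operatorname{ord}_E$ vanishes on $\Lambda_T$. Then $E$ is not toric, and it has a centre on $T$, say of codimension $c$. Since $K$ is perfect, there are étale coordinates $u_1,\dots,u_r$ at the generic point of the centre such that $u_1,\dots,u_c$ generate its ideal. Writing $du_j=u_j\,d\log u_j$ for $j\le c$ gives $\operatorname{ord}_E\Omega_T\ge c-1$. The order is therefore nonnegative, and is zero only if $E$ is a divisor on $T$.

Otherwise, choose coordinates with $k=\operatorname{ord}_Ex>0$ and $\operatorname{ord}_Ey_j=0$ for all $j$. Then $E$ has a centre on $\operatorname{Spec}K[x,y^{\pm1}]$ contained in $\{x=0\}$, say of codimension $c$. Taking $u_1=x$, the same computation gives
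$$\operatorname{ord}_E\Omega_T\ge-1+\sum_{j=2}^c\operatorname{ord}_Eu_j.$$
The divisor $E$ is toric exactly when $c=1$, and then the order is $-1$. If $c\ge2$, the order is nonnegative.

If the order is zero, then $c=2$ and the centre is $\{x=f=0\}$ with $f\in K[y^{\pm1}]$ irreducible. Taking $u_2=f$ gives $\operatorname{ord}_Ef=1$. Hence $\operatorname{ord}_E$ vanishes on $\Lambda_{T'}$. Since $df\wedge dy_1\wedge\dots\wedge dy_{r-1}=0$, the two volume forms agree. By the first case $E$ is a divisor on $T'$, and it must be $\{f=0\}$.

Finally, $\operatorname{Sk}(T)$ consists of the valuations that are monomial on $K(y)$ and satisfy $v(\sum g_jx^j)=\min_j v(g_jx^j)$ for $g_j\in K(y)$. This condition is unchanged when $x$ is replaced by $x/f^k$. ∎

**Lemma 5.** *If $\operatorname{Sk}(T)=\operatorname{Sk}(T')$, then $\Omega_{T'}\in K^*\Omega_T$.*

*Proof.* Write $\Omega_{T'}=g\Omega_T$. By Lemma 4, $g$ has no pole on $T$ and has order zero along every toric divisor. So $g$ is a Laurent polynomial with Newton polytope $\{0\}$. ∎

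Now fix a set $\operatorname{Sk}$ of this form. Call $v_*\in\operatorname{Sk}$ *generic* if $\Gamma=v_*(F^*)$ has rank $r$ as an abelian group. Then $v_*:\Lambda_T\to\Gamma$ is an isomorphism for every $T$ with $\operatorname{Sk}(T)=\operatorname{Sk}$.

**Lemma 6.** *Let $v_*$ be generic, let $V\subset F$ be a $K$-subspace, and let $\Theta\subset V\setminus\{0\}$. Assume:*

- *for each $\theta\in\Theta$ there is a torus $T$ with $\operatorname{Sk}(T)=\operatorname{Sk}$ and $V\subset\theta K[T]$;*
- *$v_*(\Theta)=\Gamma$.*

*Then elements of $\Theta$ with equal $v_*$-value are proportional. Up to scalars, $\Theta$ is a basis of $V$, and*
$$v\Big(\sum c_\theta\theta\Big)=\min_{c_\theta\ne0}v(\theta)\quad\text{for all }v\in\operatorname{Sk}. \tag{2}$$

*Proof.* Let $0\ne g\in V$, and choose $\theta\in\Theta$ with $v_*(\theta)=v_*(g)$. On the torus attached to $\theta$, the function $g/\theta$ is a Laurent polynomial of $v_*$-value zero. Its unique term of least value is therefore a nonzero constant $c$. Hence
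$$v(\theta)\ge v(g)\ \text{ for all }v\in\operatorname{Sk},\qquad v_*(g-c\theta)>v_*(g). \tag{3}$$
If also $g\in\Theta$, symmetry gives $v(g/\theta)=0$ for all $v$, so $g=c\theta$.

The space $W=\{h\in V:v(h)\ge v(g)\text{ for all }v\in\operatorname{Sk}\}$ is finite dimensional. Indeed, fix $\theta_0\in\Theta$ and its torus. For $h\in W$, the Newton polytope of $h/\theta_0$ lies in that of $g/\theta_0$.

By (3), the repeated subtractions $g\mapsto g-c\theta$ stay in $W$ and strictly increase $v_*$. So they reach zero. Thus $g$ is a combination of elements of $\Theta\cap W$. Elements with distinct values are linearly independent, so we have a basis. Membership in $W$ gives "$\le$" in (2), and "$\ge$" holds for every valuation. ∎

## 3. Bases on affine varieties of cluster type

Let $U=\operatorname{Spec}A$ be of cluster type, with function field $F$. Call a torus as in the definition a *seed*. For a seed $T$ we have $A\subset K[T]$, because elements of $A$ have no poles on $T$. Let $S(T)$ be the finite set of prime divisors on $U$ that are not divisors on $T$.

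For $E\in S(T)$, Lemma 4 produces a torus $T'$. The tori $T$ and $T'$ share the open set $\{f\ne0\}$. So $T'$ is again a seed, and
$$S(T')=(S(T)\setminus\{E\})\cup\{E'\},\qquad E'=\{f=0\}\subset T.$$
We call $T'$ the *mutation of $T$ at $E$*.

**Lemma 7.** *Every $E\in S(T)$ lies in $Z(U)$. If $Z(U)\ne U$, there are only finitely many seeds.*

*Proof.* Write $g\in A$ as
$$g=\sum_jg_j(y)x^j=\sum_jg_jf^{kj}x'^j.$$
This is regular on both $T$ and $T'$. On the divisor $V(f)\times\mathbb G_m\subset T'$ the terms with $j>0$ vanish, so $g$ restricts to a polynomial in $1/x'$. Thus the morphism $V(f)\times\mathbb G_m\to U$ extends to $V(f)\times\mathbb A^1$. It is birational onto $E$, so $E\subset Z(U)$.

A seed is determined by $S(T)$, since $K[T]=\bigcap_{E\notin S(T)}\mathcal O_{U,E}$. A proper closed subset of $U$ contains only finitely many prime divisors. ∎

Assume now that $Z(U)\ne U$. Fix a seed $T_0$, and let $\mathcal T$ be the finite set of seeds obtained from it by repeated mutation. They all have the same set $\operatorname{Sk}$.

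For a Weil divisor $D$ on $U$, call a nonzero $\theta\in H^0(U,D)\subset F$ a *cluster monomial* if $\operatorname{div}\theta+D$ is supported on $S(T)$ for some $T\in\mathcal T$.

**Proposition 8.** *For every $D$, the cluster monomials, up to scalars, form a basis of $H^0(U,D)$ satisfying (2). Every generic $v_*$ maps this basis bijectively onto $\Gamma=v_*(F^*)$.*

*Proof.* If $\operatorname{div}\theta+D$ is supported on $S(T)$, then $H^0(U,D)\subset\theta K[T]$. By Lemma 6, it remains to show that every element of $\Gamma$ is the value of a cluster monomial. Consider the group
$$L=(\operatorname{Div}U\oplus\Gamma)\big/\{(\operatorname{div}g,v_*(g)):g\in F^*\},$$
where $\operatorname{Div}U$ is the group of Weil divisors. Write $[E]$ for the class of $(E,0)$.

For each $T\in\mathcal T$, the classes $[E]$ with $E\in S(T)$ form a $\mathbb Z$-basis of $L$. To see that they span, use factoriality of $K[T]$ to move any divisor onto $S(T)$, and then use a monomial to make the second coordinate zero. They are independent because a unit on $T$ of value zero is constant. Let $\sigma_T\subset L\otimes\mathbb R$ be the cone they span.

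Let $T'$ be the mutation of $T$ at $E$. Choose a monomial $y^\lambda$ with $v_*(y^\lambda)=v_*(f)$. The function $fy^{-\lambda}$ has value zero. Its divisor is $E+E'$ plus a divisor supported on $S(T)\setminus\{E\}$. Hence
$$[E]+[E']\in\operatorname{span}\{[E'']:E''\in S(T)\setminus\{E\}\}.$$
So $\sigma_T$ and $\sigma_{T'}$ lie on opposite sides of a common facet. Every facet of $\sigma_T$ arises in this way.

The union of the finitely many cones $\sigma_T$ is closed. By the previous paragraph, it is open away from the faces of codimension at least two. The complement of those faces in $L\otimes\mathbb R$ is connected and dense. So the cones cover $L\otimes\mathbb R$.

Given $a\in\Gamma$, the class of $(D,-a)$ therefore equals that of $(\Delta,0)$, with $\Delta\ge0$ supported on some $S(T)$. This means that $\Delta=D+\operatorname{div}\theta$ and $v_*(\theta)=a$ for some $\theta\in F^*$. ∎

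## 4. Proof of Theorem 1(1)

Let $A$ be a detropicalization, with fraction field $F$.

**Step 1: monomials.** Suppose $m\in C_\gamma\cap M$, and that $m'\in M$ satisfies $\langle m',\cdot\rangle\ge\langle m,\cdot\rangle$. In the chart $N_\gamma$ the difference is concave, homogeneous and nonnegative. So it is zero, and $m'=m$.

Together with (1), this gives $\theta_m\theta_{m'}\in K^*\theta_{m+m'}$ for all $m,m'\in C_\gamma\cap M$ (compare [EHM, Lemma 7.10]). The resulting homomorphism from the lattice generated by $C_\gamma\cap M$ to $F^*/K^*$ lifts to $F^*$, because the lattice is free. So the span $A_\gamma$ of these basis elements is the semigroup ring $K[C_\gamma\cap M]$.

**Step 2: the tori.** Fix a lattice point $m_0$ in the interior of $C_\gamma$, and let $0\neq g\in A$. Suppose that $\theta_m$ occurs in $g\theta_{m_0}^k$. The function $\psi=\langle m,\cdot\rangle-k\langle m_0,\cdot\rangle$ is concave in the chart $N_\gamma$. Taking negatives in that chart, (1) gives
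$$v_n(g)\le\psi(n)\le-\psi(-n)\le-v_{-n}(g).$$
Restrict these inequalities to a cone $C'_\alpha$. By (R), the vector $\pi_\alpha(m)-k\pi_\alpha(m_0)$ is bounded independently of $k$ and $m$. So for large $k$, every such $m$ lies in $C_\gamma$. Therefore
$$A[\theta_{m_0}^{-1}]=A_\gamma[\theta_{m_0}^{-1}].$$
This is a Laurent ring, and its spectrum is a principal open torus $T_\gamma\subset U$.

By (1) and (R), $\operatorname{Sk}(T_\gamma)=\{v_n:n\in N_{\mathbb R}\}$ for every $\gamma$. By Lemma 5, the tori have a common volume form $\Omega$, up to scalars.

**Step 3: the intersection.** Let $v_*=v_n$ be generic. The function $\langle\cdot,n\rangle$ is linear in some chart, so its values on $M$ form a group. By (1), this group is $v_*(A\setminus\{0\})$, and hence equals $v_*(F^*)$. Each $\theta_m$ is a unit on some $T_\gamma$. So Lemma 6 applies to $V=\bigcap_\gamma K[T_\gamma]$ and $\Theta=\{\theta_m\}$, and gives $V=A$.

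In particular, $A$ is normal. We now use the following standard fact [Ma, Theorem 12.3].

**(K)** If a Krull domain is the intersection of a locally finite family of discrete valuation rings of its fraction field, then each localization at a height-one prime belongs to the family.

It follows that every prime divisor on $U$ meets some $T_\gamma$. Hence $\operatorname{div}_U\Omega=0$. So $U$ is of cluster type and each $T_\gamma$ is a seed.

**Step 4: affine lines.** Suppose that the image of $c:\mathbb A^1\to U$ meets every $T_\gamma$. Then each $\theta_m\circ c$ is a nonzero polynomial.

Fix $\gamma$. The orders at infinity of the pulled-back characters of $T_\gamma$ define an element $n\in N_{\mathbb R}$. It satisfies $\operatorname{ord}_\infty(g\circ c)\ge v_n(g)$ for all $g\in K[T_\gamma]$. Therefore
$$\langle m,n\rangle\le-\deg(\theta_m\circ c)\le0\qquad\text{for all }m\in M.$$
Since $\langle\cdot,n\rangle$ is linear in some chart, it vanishes identically. So all $\theta_m\circ c$ are constant, and $c$ is constant.

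This proves $Z(U)\subset\bigcup_\gamma(U\setminus T_\gamma)$. Each $U\setminus T_\gamma$ is the zero set of one function, so its components are the divisors in $S(T_\gamma)$. Lemma 7 gives the reverse inclusion.

**Step 5: the boundary.** The ring $A^P$ is finitely generated, by Step 1 and Gordan's lemma on each $C_\gamma$. By (1), it is cut out of $A[t]$ by the conditions $w_i\ge0$, where $w_i$ is the discrete valuation
$$w_i\Big(\sum_k g_kt^k\Big)=\min_k\big(v_{n_i}(g_k)-ka_i\big).$$
So $A^P$ and $X$ are normal. Since $A^P[t^{-1}]=A[t^{\pm1}]$, we have $B=V(t)$. This is the support of an effective ample Cartier divisor $H$.

A component $E$ of $B$ corresponds to a height-one prime of $A^P$ containing $t$. By (K), its valuation is equivalent to the $t$-adic valuation or to some $w_i$. The centre of the $t$-adic valuation is the irrelevant ideal, which has height $r+1$. So $\operatorname{ord}_E$ is proportional to some $v_{n_i}$, and $E$ is toric. Lemma 4 now gives $\operatorname{div}_X\Omega=-B$. Thus $(X,B)$ is of cluster type and $X$ is rational.

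For any divisor $E$ over $X$, the log discrepancy with respect to $(X,B)$ is $1+\operatorname{ord}_E\Omega$. By Lemma 4 it is nonnegative, and is zero only if $E$ is toric. So $(X,B)$ is log canonical.

For $n\ne0$, the function $\langle\cdot,n\rangle$ is nonzero and linear in some chart, so $v_n$ is negative on some $\theta_m$. Hence toric divisors have their centres in $B$. It follows that $U$ is canonical, and that $(X,B-\varepsilon H)$ is klt for small rational $\varepsilon>0$. Since $-(K_X+B-\varepsilon H)\sim_{\mathbb Q}\varepsilon H$ is ample, $X$ is of Fano type. ∎

## 5. Proof of Theorem 1(2) and 1(3)

Take $T_0$ to be one of the $T_\gamma$, and put $\Lambda=\Lambda_{T_0}$. Let $\mathcal D$ be the free abelian group on the prime divisors of $X$ outside $T_0$. There is an exact sequence
$$0\to\Lambda\xrightarrow{\operatorname{div}}\mathcal D\to\operatorname{Cl}(X)\to0.$$
So $\operatorname{Cl}(X)$ is finitely generated.

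Choose coordinates on $T_0$, and embed $K[T_0]$ in the Laurent ring $K[\mathcal D]$ by $z^\lambda\mapsto\chi^{\operatorname{div}z^\lambda}$. For $D\in\mathcal D$, the subspace $H^0(X,D)\chi^D\subset K[\mathcal D]$ depends only on the class of $D$. The direct sum of these subspaces over all classes is $\operatorname{Cox}(X)$. This is the usual construction allowing torsion [ADHL, §1.4.2], and it shows that $\operatorname{Cox}(X)$ is a domain.

A nonzero homogeneous element $g\chi^D$ is determined up to a scalar by its zero divisor $\operatorname{div}g+D$. Write $s_E$ for the canonical section of a prime divisor $E$. Let $\mathcal E$ be the set of components of $B\cup\overline{Z(U)}$.

**Generators.** The space $H^0(X,D)$ is cut out of $H^0(U,D|_U)$ by lower bounds on the orders along the components of $B$. These valuations lie in $\operatorname{Sk}$. By Proposition 8 and (2), the cluster monomials lying in $H^0(X,D)$ form a basis of it.

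By Lemma 7, their zero divisors are supported on $\mathcal E$. So each of them is a scalar times a monomial in the $s_E$ with $E\in\mathcal E$. This proves part 2. Let $\mathcal B$ be the resulting basis of $\operatorname{Cox}(X)$.

**The degeneration.** Fix $\alpha$. Choose a linear function $w:\mathcal D\to\mathbb Z$ such that:

- each $s_E\in K[\mathcal D]$ with $E\in\mathcal E$ has a unique monomial of least weight;
- $n=w|_\Lambda$ lies in the interior of $C'_\alpha$.

Such a $w$ exists because the conditions define a nonempty open cone in $\operatorname{Hom}(\mathcal D,\mathbb R)$. Choose a nearby real weight that selects the same monomials and restricts on $\Lambda$ to a generic $v_*$.

Each $b\in\mathcal B$ then has a single initial monomial $\chi^{e(b)}$, the same for both weights. If $b=\theta\chi^D$, then $e(b)$ determines the class of $D$ and, once $D$ is fixed, the value $v_*(\theta)$. By Proposition 8, the exponents $e(b)$ are distinct. So initial terms cannot cancel in a linear combination of basis elements, and
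$$\operatorname{gr}_w\operatorname{Cox}(X)=K[\Pi],\qquad \Pi=e(\mathcal B)\subset\mathcal D.$$
In particular $\Pi$ is a monoid. It is generated by the initial exponents of the $s_E$ with $E\in\mathcal E$.

We claim that $\Pi$ is saturated in $\mathcal D$. Suppose $kD\in\Pi$, with $D\in\mathcal D$ and $k\ge1$. Let $\theta\in H^0(U,D|_U)$ be the cluster monomial with $v_*(\theta)=0$. Then $\theta^k$ is the cluster monomial of value zero in $H^0(U,kD|_U)$. The condition $kD\in\Pi$ says that this cluster monomial lies in $H^0(X,kD)$. Hence $\theta\in H^0(X,D)$, and $D\in\Pi$.

For a subgroup $G\subset\operatorname{Cl}(X)$, let $R\subset\operatorname{Cox}(X)$ and $\Pi_G\subset\Pi$ be the parts with degree in $G$. Then $\Pi_G$ is a normal affine semigroup. The Rees algebra
$$\mathcal R=\bigoplus_{j\in\mathbb Z}\{g\in R:w(g)\ge j\}\,\tau^{-j}$$
is flat over $K[\tau]$. It satisfies $\mathcal R/\tau\mathcal R=K[\Pi_G]$ and $\mathcal R[\tau^{-1}]=R[\tau^{\pm1}]$.

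It is generated by $\tau$ and homogeneous lifts of generators of $\Pi_G$. Indeed, successively subtracting initial terms terminates, because each $H^0(X,D)$ is finite dimensional. So $\mathcal R$ and $R$ are finitely generated.

**Normality and the Cohen–Macaulay property.** The ring $K[\Pi_G]$ is normal, and is Cohen–Macaulay by Hochster's theorem [Ho]. Both properties pass from a Cartier divisor to the ambient variety along that divisor. So if $I$ is the radical ideal of the closed locus where $\mathcal R$ fails one of them, then $1=i+\tau g$ for some $i\in I$ and $g\in\mathcal R$.

Grade $\mathcal R$ by $(G/\text{torsion})\oplus\mathbb Z$, with $\deg\tau=(0,1)$. The bad locus is invariant under the corresponding torus, so $I$ is homogeneous. We may therefore take $g$ of degree $(0,-1)$. Nontrivial torsion classes have no sections, so the part of $\mathcal R$ of first degree zero is $K[\tau]$. Thus $g=0$ and $I=\mathcal R$. Hence $R[\tau^{\pm1}]$ and $R$ are normal and Cohen–Macaulay.

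**The polytope algebra.** Each $\theta_m$ is a scalar times a Laurent monomial in the $s_E$ with $E\in\mathcal E$. So it has a single initial monomial $z^{\lambda(m)}$, the same for all weights near $w$. The linear functions $\lambda(m)$ and $\langle m,\cdot\rangle$ on $C'_\alpha$ agree near $n$, and hence coincide. By (R), the map $\lambda$ is injective, and additive in the chart $M_\alpha$. Thus $\operatorname{gr}_wA^P$ is the semigroup ring of
$$\{(\pi_\alpha(m),k):k\ge0,\ m\in kP\cap M\}.$$
This proves part 3. ∎

**Remark.** The arguments about the Cox ring used only that $X\supset U$ is normal and complete, and that $\Omega$ has a pole along every prime divisor outside $U$. Their conclusions hold for every such $X$, whether or not it is projective.

## 6. Proof of Theorem 2

Necessity was proved in Section 4. Conversely, let $U=\operatorname{Spec}A$ be of cluster type with $Z(U)\ne U$. We use the notation of Section 3.

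**The sets and the pairing.** Let $N_{\mathbb R}=\operatorname{Sk}$, and let $N$ consist of its integer-valued members. Let $M\subset F^*/K^*$ be the set of cluster monomials for $D=0$. These are the elements of $A$ that are units on some $T\in\mathcal T$. Choose representatives $\theta_m$, and put $\langle m,v\rangle=v(\theta_m)$. Proposition 8 says that the $\theta_m$ form a basis of $A$ satisfying (1). It remains to make $(M,N)$ a strict dual pair.

For $T\in\mathcal T$, let $C_T\subset\Lambda_T\otimes\mathbb R$ be the rational polyhedral cone defined by $\operatorname{ord}_E\ge0$ for $E\in S(T)$. Its lattice points are the elements of $M$ that are units on $T$. Regard all these cones as subsets of $(F^*/K^*)\otimes\mathbb R$, and let $M_{\mathbb R}$ be their union. Extend the pairing linearly on each $C_T$. Since $A\subset K[T]$, we have:

**(†)** If a product of elements of $A$ is a unit on $T$, then so is each factor.

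It follows that $C_T\cap C_{T'}$ is a face of both cones, with the same lattice points in each.

Let $J=\{T\in\mathcal T:\dim C_T=r\}$. A generic $v_*$ induces isomorphisms $\Lambda_T\to\Gamma$ and a bijection $M\to\Gamma$. So the images of the finitely many cones $C_T$ cover $\Gamma\otimes\mathbb R$, and the full-dimensional ones already cover it. Injectivity on $M$ then gives $M_{\mathbb R}=\bigcup_{T\in J}C_T$. For $T\in J$, the lattice points of $C_T$ generate $\Lambda_T$, so $C_T$ determines $T$.

**The charts and fan of $N$.** Take the charts $N\to N_T=\operatorname{Hom}(\Lambda_T,\mathbb Z)$ for $T\in J$. In the chart $N_T$, the function $\langle m,\cdot\rangle$ is the concave support function of the Newton polytope of $\theta_m\in K[T]$.

The linear coordinates on $N_{T'}$ are spanned by the functions $\langle m,\cdot\rangle$ with $m\in C_{T'}\cap M$. So the mutations are piecewise linear. They are all linear on a convex cone exactly when all the functions $\langle m,\cdot\rangle$ are.

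Let $h$ be the product of a finite set of $\theta_m$ that contains generators of every monoid $C_T\cap M$. A sum of concave functions is linear on a convex cone only if each summand is. So the preceding condition holds exactly when the cone lies in a cone of the normal fan of $\operatorname{Newt}_T(h)$.

These normal fans therefore correspond under the mutations, and they form $\Sigma(N)$. Denote its maximal cones by $C'_\alpha$.

**The charts and fan of $M$.** Let $M_\alpha$ be the lattice of integral linear functions on $C'_\alpha$, and put $\pi_\alpha(m)=\langle m,\cdot\rangle|_{C'_\alpha}$. Evaluation at a generic $v_*\in C'_\alpha$ identifies $M_\alpha$ with $\Gamma$. So $\pi_\alpha$ is bijective, by Proposition 8.

On each $C_T$ with $T\in J$, the map $\pi_\alpha$ is the restriction of a lattice isomorphism $\Lambda_T\to M_\alpha$. Being bijective on lattice points, it carries these cones and their faces to a complete fan. Thus $M$ is a polyptych lattice whose mutations are linear on every $C_T$. By construction, $\langle\cdot,v\rangle$ is linear in the chart $\alpha$ when $v\in C'_\alpha$.

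Suppose that all mutations are linear on a rational convex cone in some chart. Let $m_1,\dots,m_k\in M$ generate the cone, and let $m$ be their sum in that chart. Every function $\langle\cdot,v\rangle$ is linear on the cone, so
$$v(\theta_{m_1}\cdots\theta_{m_k}/\theta_m)=0\quad\text{for all }v\in\operatorname{Sk}.$$
Choose $T\in J$ with $m\in C_T$. The quotient is a Laurent polynomial on $T$, so it is constant. By (†), every $m_j$ lies in $C_T$. Hence the $C_T$ with $T\in J$ are the maximal cones of $\Sigma(M)$.

**Axiom (D1).** The function $\langle m,\cdot\rangle$ is superadditive in every chart $N_T$, and additive when $m\in C_T$. So it is a point of $N$.

For generic $v_*\in C'_\alpha$, the elements $\theta_m\theta_{m'}$ and $\theta_{m+_\alpha m'}$ have the same value. So the second occurs in the expansion of the first. By (2),
$$\langle m+_\alpha m',v\rangle\ge\langle m,v\rangle+\langle m',v\rangle,$$
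and equality holds if $v\in C'_\alpha$. So $\langle\cdot,v\rangle$ is a point of $M$. Both statements extend to real arguments by homogeneity and continuity.

By (P), a point is determined by an integral linear function on one maximal cone. Each such function on $C_T$ comes from exactly one element of $N$. Each such function on $C'_\alpha$ comes from exactly one element of $M$. This proves (D1).

**Axiom (D2).** For $m\in M$, the function $\langle m,\cdot\rangle$ is linear on $N_T$ exactly when $\theta_m$ is a monomial on $T$, that is, when $m\in C_T$. A real $m$ is a positive combination of lattice points of one cone. So the same equivalence holds for real $m$, by concavity.

Now suppose that $\langle\cdot,v\rangle$ is linear on $M_\alpha$. Fix $T\in J$ and identify $M_\alpha$ with $\Lambda_T$. Then $\pi_\alpha(m)$ is the vertex of $\operatorname{Newt}_T(\theta_m)$ selected by $C'_\alpha$.

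The linear functions $\langle\cdot,v\rangle$ and $v|_{\Lambda_T}$ agree on $C_T$, and hence everywhere. So $v$ attains its minimum on each $\operatorname{Newt}_T(\theta_m)$ at the vertex selected by $C'_\alpha$. The same then holds for $\operatorname{Newt}_T(h)$, so $v\in C'_\alpha$. This proves (D2). By (1), $A$ is a detropicalization.

**Pairs.** Let $(X,B)$ satisfy the conditions of the theorem. Let $H=\sum b_iD_i$ be an ample Cartier divisor with support $B$ and all $b_i>0$. The above applies to the affine variety $U=X\setminus B$. By Lemma 4, each $n_i=\operatorname{ord}_{D_i}$ lies in $N$. Put
$$P=\{m\in M_{\mathbb R}:\langle m,n_i\rangle\ge-b_i\text{ for all }i\}.$$
By (1), the space $H^0(X,kH)$ has basis $\{\theta_m:m\in kP\}$ for $k\ge1$. So in each chart $P$ is a rational polyhedron that contains $0$ and has finitely many lattice points. It is therefore compact, and $X=\operatorname{Proj}A^P$. ∎

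## 7. Proof of Theorem 3

The example uses the two Minkowski decompositions of the hexagon, familiar from Altmann's work [Al]. Let
$$\Delta=\operatorname{conv}(0,e_1,e_2),\qquad I=\operatorname{conv}(-e_1,-e_2),\qquad Q=[0,1]^2.$$
Then $H=\Delta+(-\Delta)=I+Q$ is a hexagon. Its normal fan has rays
$$\varepsilon_0,\dots,\varepsilon_5=(1,0),(1,1),(0,1),(-1,0),(-1,-1),(0,-1)$$
and maximal cones $\sigma_i=\operatorname{cone}(\varepsilon_i,\varepsilon_{i+1})$, with indices modulo $6$. Note that $\varepsilon_{i-1}+\varepsilon_{i+1}=\varepsilon_i$.

For a function $\varphi$ that is linear on each $\sigma_i$, define its *bend* at $\varepsilon_i$ to be $\varphi(\varepsilon_{i-1})+\varphi(\varepsilon_{i+1})-\varphi(\varepsilon_i)$. Such a function is concave exactly when all its bends are nonpositive. If all are negative, its maximal domains of linearity are the $\sigma_i$. For a polygon $R$, put $h_R(n)=\min_{a\in R}a\cdot n$.

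Define $\Phi(u,n)$ on $\mathbb R^2\times\mathbb R^2$ to be linear in $u$ on each $\sigma_i$, with
$$\big(\Phi(\varepsilon_i,\cdot)\big)_{i=0}^5=(0,\ 0,\ h_I,\ h_H,\ h_H,\ h_\Delta).$$
It is integral and bilinear on each $\sigma_i\times\sigma_j$. The bends $\beta_i(n)$ of $\Phi(\cdot,n)$ are
$$(\beta_0,\dots,\beta_5)=(h_\Delta,\ h_I,\ h_Q,\ h_I,\ h_\Delta,\ h_{-\Delta}). \tag{4}$$
Let $c_{ij}$ be the bend of $\beta_i$ at $\varepsilon_j$. By (4), the matrix $(c_{ij})$ is nonpositive and has no zero row or column. Exchanging $u$ and $n$ transposes this matrix. The verification of duality below uses only these properties, so it suffices to treat one side.

**The dual pair.** Let $M=N=\mathbb Z^2\times\mathbb Z^2$ as sets, with
$$\langle(u,a),(n,b)\rangle=a\cdot n+u\cdot b+\Phi(u,n).$$
For $n\in\sigma_j$, write $\Phi(u,n)=\Phi_j(u)\cdot n$. Give $M$ the six charts $\pi_j(u,a)=(u,a+\Phi_j(u))$, and give $N$ the symmetric six charts.

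In chart $j$, the function $\langle\cdot,(n,b)\rangle$ is a linear function plus $\Phi(u,n)-\Phi_j(u)\cdot n$. The bends of the latter in $u$ are $\beta_i(n)-\beta_{ij}(n)$, where $\beta_{ij}$ is the linear extension of $\beta_i|_{\sigma_j}$. These bends are nonpositive, since $\beta_i$ is concave. They all vanish exactly when $n\in\sigma_j$, since every bend of $\sum_i\beta_i$ is negative. So $\langle\cdot,(n,b)\rangle$ is a point, and it is linear in chart $j$ exactly when $n\in\sigma_j$.

The mutations are linear on the cones $\sigma_i\times\mathbb R^2$. Conversely, if all mutations are linear on a convex cone in chart $j$, then so are all the functions $\langle\cdot,(n,b)\rangle$. No $\beta_i$ is linear, so a suitable finite sum of these functions has all its bends negative. The cone therefore lies in some $\sigma_i\times\mathbb R^2$. This identifies the mutation fan and, with the symmetric statements, proves (D2).

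The restrictions of the functions $\langle\cdot,(n,b)\rangle$, for $(n,b)\in N$, to $\sigma_i\times\mathbb R^2$ give each integral linear function exactly once. So (P) gives (D1).

**No detropicalization exists.** Suppose that $A$ is one. The elements $(0,a)$ lie in every maximal cone. By Step 1 of Section 4, the $\theta_{(0,a)}$ span a Laurent ring $K[y_1^{\pm1},y_2^{\pm1}]$, and $\theta_{(u,a)}\in K^*y^a\theta_{(u,0)}$.

Put $x_i=\theta_{(\varepsilon_i,0)}$. If $\theta_{(u,a)}$ occurs in $x_{i-1}x_{i+1}$, then evaluating (1) at $(0,b)$ gives $u\cdot b\ge\varepsilon_i\cdot b$ for all $b$. So $u=\varepsilon_i$, and
$$x_{i-1}x_{i+1}=x_if_i(y)$$
for some Laurent polynomial $f_i$. Taking valuations shows that the Newton polygon of $f_i$ has support function $\beta_i$. The relations give
$$f_1f_2=x_0x_3=f_4f_5.$$
By (4), $f_4$ has Newton polygon $\Delta$, so it is irreducible. It therefore divides $f_1$ or $f_2$. Then $\Delta$ is a Minkowski summand of the segment $I$ or of the square $Q$. This is impossible, because $\Delta$ has three edge directions. ∎

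## References

- **[ADHL]** I. Arzhantsev, U. Derenthal, J. Hausen, A. Laface, *Cox Rings*, Cambridge University Press, 2015.
- **[Al]** K. Altmann, *The versal deformation of an isolated toric Gorenstein singularity*, Invent. Math. 128 (1997).
- **[BCHM]** C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).
- **[CEHM]** A. Cook, L. Escobar, M. Harada, C. Manon, *Gorenstein-Fano polytopes and compactifications of rank 2 polyptych lattices*, arXiv:2408.01788.
- **[Co]** A. Corti, *Cluster varieties and toric specializations of Fano varieties*, arXiv:2304.04141.
- **[EFM]** J. Enwright, F. Figueroa, J. Moraga, *Log Calabi–Yau pairs of birational complexity zero*, arXiv:2404.05878.
- **[EHM]** L. Escobar, M. Harada, C. Manon, *Geometric families of degenerations from mutations of polytopes*, arXiv:2408.01785.
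- **[EHM2]** L. Escobar, M. Harada, C. Manon, *A construction of polyptych lattices via a pair of Gorenstein PL cones*, arXiv:2609.32549.
- **[FH]** N. Fujita, A. Higashitani, *Polyptych lattices and marked chain-order polytopes*, arXiv:2603.21588.
- **[GHK]** M. Gross, P. Hacking, S. Keel, *Birational geometry of cluster algebras*, Algebr. Geom. 2 (2015).
- **[GHKK]** M. Gross, P. Hacking, S. Keel, M. Kontsevich, *Canonical bases for cluster algebras*, J. Amer. Math. Soc. 31 (2018).
- **[Ho]** M. Hochster, *Rings of invariants of tori, Cohen–Macaulay rings generated by monomials, and polytopes*, Ann. of Math. 96 (1972).
- **[LP]** T. Lam, P. Pylyavskyy, *Laurent phenomenon algebras*, Camb. J. Math. 4 (2016).
- **[Ma]** H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.
- **[Mo]** J. Moraga, *Cluster type varieties*, arXiv:2602.23584.
- **[O]** T. Oda, *Geometry of tropical mutation surfaces with a single mutation*, arXiv:2510.11991.
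- **[Th]** *Theta functions and intrinsic mirrors of Laurent phenomenon algebras*, arXiv:2611.32571.
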